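\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Hn}{\overline{H}}
\newcommand{\Hw}{\overline{H}_{\mathrm{w}}}

\begin{document}

\title{A Short Proof of the Entropy Bounds for Rejection-Sampled Universal Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
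We give a short, self-contained proof of the theorem of Ling and Li that rejection sampling on a dithered lattice produces a prescribed error distribution at an entropy within $\log_2 e<1.45$ bits of the optimum, in the high SNR limit. The converse is one pointwise inequality between two ranks, each of which is uniformly distributed. The achievability is one application of Gibbs' inequality, with weights that sum to one on average over the dithers. The proof also weakens the tail assumption, sharpens the nonasymptotic bounds, and removes the penalty for a small acceptance probability from the universal quantization bound.
\end{abstract}

\section{Introduction}

The trade-off between the entropy and the error of a quantizer is a classical subject. Gish and Pierce \cite{gish} studied it at high resolution for scalar quantizers, and Zador \cite{zador} for vector quantizers. Ziv \cite{ziv} and Zamir and Feder \cite{zamirfeder} showed that a randomly shifted lattice stays within a constant of the rate-distortion function for every source. The error of such a quantizer is uniform over a cell of the lattice. Hegazy and Li \cite{hegazy} asked for the least entropy when the error must follow a given density $f$. For unimodal densities on the line, they expressed the answer in terms of the \emph{layered entropy} $h_L(f)$.

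Ling and Li \cite{lingli} treated every dimension $n$ with their \emph{rejection-sampled universal quantizer} (RSUQ) and its layered version (LRSUQ). Their main theorem states that, under a tail assumption on $f$, the least normalized entropy $\Hn^*(f)$ of a randomized quantizer with error distribution $f$ satisfies
\begin{equation}
-h_L(f)\le \Hn^*(f)\le -h_L(f)+\log e, \label{eq:main}
\end{equation}
and that the LRSUQ achieves the upper bound. It is stated in parts, with nonasymptotic versions and a finer constant for uniform errors, in \cite[Theorems 6, 16, 18 and Corollary 17]{lingli}. Their comparison with known lattice quantizers rests on the case where the error is uniform over a ball.

In this paper, we prove all of these parts, for the same quantizers and without using any result of \cite{lingli}. The contributions are as follows.
\begin{itemize}
\item We reduce the converse to the pointwise inequality
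\begin{equation}
U\cdot(\text{volume of the quantization cell})\le U'\cdot(\text{volume of a random superlevel set of } f), \label{eq:idea}
\end{equation}
where $U$ and $U'$ are the relative ranks of the error in the two sets. Both ranks are uniform over $[0,1]$, so they cancel when we take logarithms and expectations (Theorems~\ref{thm:rank} and~\ref{thm:converse}).
\item We derive every upper bound from one inequality, which involves an arbitrary density $g$ for the output (Theorem~\ref{thm:gibbs}). Its proof uses the same identity that makes the error of a dithered quantizer uniform. There are no lattice points to count, and the size of the lattice cell enters only through a term bounded by $\log e$. Hence the scales of the lattices in the LRSUQ need not be estimated either.
\item The resulting statements are stronger. The LRSUQ needs only a finite logarithmic moment of the error (Theorem~\ref{thm:layered}). The universal quantization bound of \cite{lingli} holds without its term $-\log p$, where $p$ is the acceptance probability (Corollary~\ref{cor:universal}).
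\end{itemize}

\subsection{Related Works}

The converse in \cite{lingli} has two steps. The first, taken from \cite{hegazy}, observes that the error is uniform once the quantization cell is known. We keep this step. The second compares an arbitrary mixture of uniform distributions with the mixture of superlevel sets. For each $\gamma$, it constructs a set of volume exactly $\gamma$ on which $f$ is largest, and deduces an inequality between truncated means. It then writes a truncated logarithm as an integral over $\gamma$, and removes the truncation by a limit.

Related dominance arguments were used by Li and El Gamal \cite{sfrl} for discrete outputs, and by Flamich, Sriramu and Wagner \cite{fsw} for general channels. The simplest version we know is due to Flamich, Hill, Alajaji and Linder \cite[Theorem 4]{fhal}. It applies the bathtub principle at every level, integrates over the level, and identifies the result through an integral representation of the channel simulation divergence from \cite{thesis}. Inequality \eqref{eq:idea} replaces these three steps. Appendix~\ref{app:further} shows that it does so in their general setting as well.

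Ranks have been connected with layered entropy before. Li \cite[Proposition 2]{lidiscrete}, building on a formula of Shannon \cite{shannon}, writes the discrete layered entropy as a mean logarithmic rank, and proves the discrete counterpart of Theorem~\ref{thm:rank}. The equality in our proof is a probabilistic form of that formula. The uniformity of a relative rank is the classical probability integral transform, which Elkayam and Feder \cite{elkayam} use for other one-shot converses. What we add is to apply the transform to the same error twice, once in its cell and once in its layer.

The achievability proof in \cite{lingli} encodes the number of rounds and the lattice point separately, and counts the lattice points that can occur. This is already short for a uniform error. However, the count has a boundary term that grows with the lattice cell, and for a nonuniform error this term must be controlled over all layers.

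Our argument is closer to the ring toss code of Hill, Alajaji, Linder and Flamich \cite{ringtoss}, who bound the entropy of rejection sampling by a cross-entropy that depends on the common randomness, and evaluate it with Wald's equation. It is also close to Li's analysis of the Poisson functional representation through the Mecke equation and Jensen's inequality \cite[Section III]{lioptimal} (see also \cite{fhal}). These works obtain the gap $\log e$ for general channels with a given input distribution, using samplers other than the RSUQ. Theorem~\ref{thm:gibbs} is a lattice counterpart of their bounds, in which the computation reduces to a geometric series.

\subsection*{Notations}

All logarithms are binary. We write $\mu$ for Lebesgue measure on $\R^n$, $B^n$ for the closed unit ball, and $\kappa_n:=\mu(B^n)$. Given sets and functions are assumed to be Borel. A Minkowski sum $\cX+\cA$ is replaced, where necessary, by a Borel superset of the same measure. For $0<p<1$, let
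\[
c(p):=\frac{1-p}{p}\log\frac{1}{1-p},
\]
and let $c(1):=0$. The inequality $\ln u\le u-1$ gives $c(p)\le\log e$.

\section{Randomized Quantizers}

We use the setting of \cite{lingli}.

\begin{defn}
A \emph{randomized quantizer} consists of a random state $S$ and a measurable map $Q$ such that $Q(\cdot,s):\R^n\to\R^n$ takes countably many values for each $s$. It has \emph{error distribution} $f$ if $Q(\bx,S)-\bx\sim f$ for every $\bx\in\R^n$.
\end{defn}

Throughout, the input $\bX$ is independent of $S$, the output is $\bY:=Q(\bX,S)$, and the error is $\bZ:=\bY-\bX$. Given $S$, the output is discrete, and its cost is measured by $H(\bY|S)$.

\begin{defn}
The \emph{normalized entropy} of a randomized quantizer is
\[
\Hn(Q):=\limsup_{\tau\to\infty}\big(H(\bY|S)-\log\mu(\tau B^n)\big),\qquad \bX\sim\Unif(\tau B^n).
\]
The \emph{worst-case normalized entropy} $\Hw(Q)$ is obtained by replacing $H(\bY|S)$ with its supremum over all inputs with $\|\bX\|\le\tau$. We write $\Hn^*(f)$ for the infimum of $\Hn(Q)$ over quantizers with error distribution $f$.
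\end{defn}

Since $\Hn(Q)\le\Hw(Q)$, we state upper bounds for $\Hw$ and lower bounds for $\Hn$.

\section{Dithered Lattice Quantizers}

Let $\Lambda\subseteq\R^n$ be a lattice of full rank. Let $\cP$ be a \emph{basic cell}, that is, a bounded set whose translates by $\Lambda$ partition $\R^n$. We need one standard fact about dithering (see \cite{zamir} for background). For $\bV\sim\Unif(\cP)$ and any function $g\ge0$,
\begin{equation}
\E\Big[\sum_{\by\in\Lambda+\bV}g(\by)\Big]=\frac{1}{\mu(\cP)}\sum_{\mathbf m\in\Lambda}\int_{\cP+\mathbf m}g\,\mathrm d\mu=\frac{1}{\mu(\cP)}\int_{\R^n}g\,\mathrm d\mu. \label{eq:dither}
\end{equation}
The shifted lattice $\Lambda+\bV$ has exactly one point in $\bx+\cP$. This point is the output of the \emph{dithered quantizer} on input $\bx$. Taking $g$ to be the indicator of $\bx+\mathcal E$, for $\mathcal E\subseteq\cP$, shows that its error is uniform over $\cP$.

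\section{Rejection-Sampled Universal Quantizers}

\subsection{Error Uniform over a General Set}

The RSUQ repeats dithered quantization until the error is acceptable.

\begin{defn}[\cite{lingli}]
Let $\cA\subseteq\cP$ with $p:=\mu(\cA)/\mu(\cP)>0$. The \emph{RSUQ for $\cA$ against $\cP$} has state $S=(\bV_1,\bV_2,\ldots)$, where the $\bV_k$ are independent and uniform over $\cP$. On input $\bx$, let $K$ be the least $k$ such that $\Lambda+\bV_k$ meets $\bx+\cA$. The output is the point where they meet.
\end{defn}

For every $\bx$, the errors of the successive rounds are independent and uniform over $\cP$. Therefore $K$ is geometric with $\E[K-1]=(1-p)/p$, and the accepted error is uniform over $\cA$. On the null event that no round succeeds, we let the output be $\mathbf 0$.

The next theorem is the source of all our upper bounds. The idea is to describe the round and the output together, using weights that satisfy Kraft's inequality on average over $S$. The proof is in Appendix~\ref{app:gibbs}.

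\begin{thm}\label{thm:gibbs}
For every input $\bX$ and every bounded probability density $g$ on $\R^n$, the RSUQ for $\cA$ against $\cP$ satisfies
\[
H(\bY|S)\le \E[-\log g(\bY)]-\log\mu(\cA)+c(p).
\]
\end{thm}

\begin{cor}\label{cor:uniform}
If $\bX\in\cX$ almost surely, then
\begin{equation}
H(\bY|S)\le\log\mu(\cX+\cA)-\log\mu(\cA)+c(p). \label{eq:uniform}
\end{equation}
Consequently, $\Hw(Q)\le-\log\mu(\cA)+c(p)\le-\log\mu(\cA)+\log e$.
\end{cor}

\begin{IEEEproof}
We may assume $\mu(\cX+\cA)<\infty$, and take $g$ uniform over $\cX+\cA$. For the second claim, $\mu(\tau B^n+\cA)/\mu(\tau B^n)\to1$ because $\cA$ is bounded.
\end{IEEEproof}

This implies \cite[Theorem 6]{lingli}, which has the larger set $\cX+\cA+\cP-\cP$ in \eqref{eq:uniform}.

\subsection{Error Uniform over an $n$-Ball}

Scale any lattice to have packing radius $r$. Let $\cP$ be its Voronoi cell and $\cA$ the open ball of radius $r$, so that $p$ is the packing density. The RSUQ then has maximum error at most $r$,\footnote{Almost surely $\bigcup_k(\Lambda+\bV_k)$ is dense. After discarding a null set of states, $K$ is therefore finite for all inputs at once.} mean squared error $nr^2/(n+2)$, and
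\begin{equation}
\Hn(Q)\le-n\log r-\log\kappa_n+c(p). \label{eq:ball}
\end{equation}
No quantizer with this maximum error, or with this mean squared error, has normalized entropy below $-n\log r-\log\kappa_n$ (see Appendix~\ref{app:further}). The redundancy is thus at most $(\log e)/n$ bits per dimension in both senses. The comparisons with tabulated lattices in \cite{lingli} are numerical evaluations of \eqref{eq:ball}.

\section{Nonuniform Input Distribution and Universal Quantization}

A second choice of $g$ gives a bound for arbitrary sources. It is not needed for \eqref{eq:main}. For a distortion function $d:\R^n\to[0,\infty)$ and $\bZ\sim\Unif(\cA)$, let $D:=\E[d(\bZ)]$ and
\[
R(D):=\inf_{\E[d(\hat{\bX}-\bX)]\le D}I(\bX;\hat{\bX}),\qquad
C(D):=\sup_{\E[d(-\bN)]\le D}I(\bN;\bN+\bZ),
\]
where $\bN$ is independent of $\bZ$.

\begin{cor}\label{cor:universal}
For every input $\bX$, the RSUQ satisfies
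\[
H(\bY|S)\le I(\bX;\bY)+c(p)\le R(D)+C(D)+\log e.
\]
\end{cor}

\begin{IEEEproof}
Take $g$ to be the density of $\bY$, which is at most $1/\mu(\cA)$. Then $\E[-\log g(\bY)]-\log\mu(\cA)=I(\bX;\bY)$. The second inequality follows the argument of \cite{zamirfeder}. For an admissible $\hat{\bX}$ with $(\bX,\hat{\bX})$ independent of $\bZ$, put $\bN:=\bX-\hat{\bX}$. Then
\[
I(\bX;\bY)\le I(\bX;\hat{\bX})+I(\bN;\bN+\bZ\,|\,\hat{\bX}),
\]
and the last term is at most $I(\bN,\hat{\bX};\bN+\bZ)=I(\bN;\bN+\bZ)\le C(D)$.
\end{IEEEproof}

The bound in \cite[Theorem 11]{lingli} is larger by $-\log p$. For a ball and the integer lattice, this term is $(n/2)\log n+O(n)$. A bound $I(\bX;\bY)+\log e$ was proved in \cite{ringtoss} for singular channels with bounded density ratio, using proposals drawn from $P_{\bY}$. Corollary~\ref{cor:universal} obtains it for the RSUQ, whose proposals do not depend on the source.

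\section{Nonuniform Error Distribution}

Fix a probability density $f:\R^n\to[0,\infty)$, and call $L_t:=\{\bz:f(\bz)\ge t\}$ its \emph{layer} at height $t>0$. Let $(\bZ,T)$ be uniform over the region $\{(\bz,t):0<t\le f(\bz)\}$. Then $\bZ\sim f$, the height $T$ has density $\mu(L_t)$, and $\bZ$ is uniform over $L_T$ given $T$. As in \cite{wilson,hegazy}, one can therefore choose a layer first and then make the error uniform over it.

\begin{defn}[\cite{lingli}]
Suppose that $L_t\subseteq\beta(t)\cP$ for all $t>0$, where $\beta:(0,\infty)\to[0,\infty)$. The \emph{LRSUQ for $f$} draws $T$ with density $\mu(L_t)$ as part of its state. It then runs the RSUQ for $L_T$ against the basic cell $\beta(T)\cP$ of the lattice $\beta(T)\Lambda$.
\end{defn}

Almost surely $0<\mu(L_T)<\infty$, and so $\beta(T)>0$. By construction, the LRSUQ has error distribution $f$.

\begin{defn}[\cite{hegazy}]
The \emph{layered entropy} of $f$ is
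\[
h_L(f):=\E[\log\mu(L_T)]=\int_0^\infty\mu(L_t)\log\mu(L_t)\,\mathrm dt,
\]
whenever this expectation exists in $[-\infty,\infty]$.
\end{defn}

Among all ways of writing $f$ as a mixture of uniform distributions, the layers have the largest mean log-volume. This is \cite[Theorem 15]{lingli}, and it carries the difficulty of the converse. Appendix~\ref{app:rank} proves it by \eqref{eq:idea}.

\begin{thm}\label{thm:rank}
Let $\bZ\sim f$. Suppose that, given a random variable $W$, the vector $\bZ$ is uniform over a set $\cA_W$ with $0<\mu(\cA_W)<\infty$. Then
\[
\E[\log\mu(\cA_W)]\le h_L(f)
\]
whenever both sides are defined. Equality holds for $W=T$.
\end{thm}

We now state the achievability part. The proof is in Appendix~\ref{app:layered}.

\begin{thm}\label{thm:layered}
Consider any LRSUQ for $f$. If $\bX\in\cX$ almost surely, then
\begin{equation}
H(\bY|S)\le\E\Big[\log\frac{\mu(\cX+L_T)}{\mu(L_T)}\Big]+\log e. \label{eq:layered}
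\end{equation}
If $\E[\log(1+\|\bZ\|)]<\infty$ for $\bZ\sim f$, then $\Hw(Q)\le-h_L(f)+\log e$.
\end{thm}

To compare this with \cite[Theorem 16]{lingli}, let $\eta:=\sup_{\bx\in\cP}\|\bx\|$. That theorem has $\cX+3\eta\beta(T)B^n$ in the numerator of \eqref{eq:layered}, and assumes $\E[\log(1+\beta(T))]<\infty$ for the limit. Since $\bZ\in L_T\subseteq\eta\beta(T)B^n$, both of its claims follow from ours. Our hypothesis does not involve $\beta$, so any valid scaling will do in the next result, which is \cite[Corollary 17]{lingli}.

\begin{cor}\label{cor:exist}
Let $\bar f(r):=\sup_{\|\bz\|\ge r}f(\bz)$. If
\begin{equation}
\int_0^\infty\bar f(r)\,r^{n-1}\log(1+r)\,\mathrm dr<\infty, \label{eq:tail}
\end{equation}
then there is an LRSUQ for $f$ with $\Hw(Q)\le-h_L(f)+\log e$.
\end{cor}

\begin{IEEEproof}
The function $\bar f$ is nonincreasing, so \eqref{eq:tail} forces it to tend to $0$. Hence every layer is bounded, and we may take $\Lambda=2\mathbb Z^n$, $\cP=[-1,1)^n$, and $\beta(t)$ the least positive integer with $L_t\subseteq\beta(t)\cP$. In polar coordinates, $\E[\log(1+\|\bZ\|)]$ is at most $n\kappa_n$ times the integral in \eqref{eq:tail}. Apply Theorem~\ref{thm:layered}.
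\end{IEEEproof}

The converse part is \cite[Theorem 18]{lingli}. The proof is in Appendix~\ref{app:converse}.

\begin{thm}\label{thm:converse}
Let $\bX\sim\Unif(\cX)$, where $0<\mu(\cX)<\infty$. If the error of a randomized quantizer on this input has density $f$, then
\[
H(\bY|S)\ge\log\mu(\cX)-h_L(f).
\]
In particular, $\Hn(Q)\ge-h_L(f)$ for every randomized quantizer with error distribution $f$.
\end{thm}

Corollary~\ref{cor:exist} and Theorem~\ref{thm:converse} together prove \eqref{eq:main} under the assumption \eqref{eq:tail} made in \cite{lingli}. By Theorem~\ref{thm:layered}, it is enough that the layers are bounded and $\E[\log(1+\|\bZ\|)]<\infty$.

\section{Conclusion and Discussions}

We derived the theorem of Ling and Li from two elementary facts: a sum over a dithered lattice averages to an integral, and the relative rank of a uniform point is uniform. The first gives all the upper bounds, through three choices of the density $g$. The second gives the lower bound. Neither argument narrows the gap $\log e$ in \eqref{eq:main}. It may be of interest to bound the slack in \eqref{eq:idea} from below, using the fact that quantization cells must tile the space, which layers such as balls cannot do for $n\ge2$.

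\appendix

\subsection{Proof of Theorem \ref{thm:gibbs}}\label{app:gibbs}

Given $S$, the pair $(K,\bY)$ lies in the countable set $\{(k,\by):k\ge1,\ \by\in\Lambda+\bV_k\}$. Let $q(k,\by|S)$ be its conditional probability mass function, and define the weights
\[
\omega(k,\by):=\mu(\cA)(1-p)^{k-1}g(\by),
\]
with $0^0:=1$. We have
\[
\E\Big[\frac{\omega(K,\bY)}{q(K,\bY|S)}\Big]
\stackrel{(a)}{\le}\E\Big[\sum_{k\ge1}\,\sum_{\by\in\Lambda+\bV_k}\omega(k,\by)\Big]
\stackrel{(b)}{=}\sum_{k\ge1}p(1-p)^{k-1}=1,
\]
where (a) is by conditioning on $S$, and (b) is by \eqref{eq:dither}. By Jensen's inequality, $\E[\log(\omega/q)]\le0$. Therefore
\[
H(\bY|S)\le H(K,\bY|S)\le\E[-\log\omega(K,\bY)]=\E[-\log g(\bY)]-\log\mu(\cA)+c(p),
\]
where the last step uses $\E[K-1]=(1-p)/p$. These expectations exist in $(-\infty,\infty]$ because $g$ is bounded.

\subsection{Proof of Theorem \ref{thm:rank}}\label{app:rank}

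Order the points of $\R^n$ by decreasing value of $f$, and points with the same value by increasing norm. Let $\cI(\bz)$ be the set of points that come no later than $\bz$:
\[
\cI(\bz):=\{\bz':f(\bz')>f(\bz)\}\cup\{\bz':f(\bz')=f(\bz),\ \|\bz'\|\le\|\bz\|\}.
\]
Given $(\bZ,W)$, draw $T$ uniformly from $(0,f(\bZ)]$, so that $\bZ$ is uniform over $L_T$ given $T$. The relative ranks of $\bZ$ in $\cA_W$ and in $L_T$ are
\[
U:=\frac{\mu(\cA_W\cap\cI(\bZ))}{\mu(\cA_W)},\qquad U':=\frac{\mu(L_T\cap\cI(\bZ))}{\mu(L_T)}.
\]

Both ranks are uniform over $[0,1]$. Indeed, $\E[U^k|W]$ is the probability that $\bZ$ comes last among $k+1$ independent uniform points of $\cA_W$. Ties have probability zero because spheres are null sets, so this probability is $1/(k+1)$ by symmetry. These are the moments of $\Unif([0,1])$, and moments determine a distribution on $[0,1]$. The same argument, given $T$, applies to $U'$.

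Every point $\bz'\in\cI(\bZ)$ has $f(\bz')\ge f(\bZ)\ge T$, so $\cI(\bZ)\subseteq L_T$. Hence
\begin{equation}
U\,\mu(\cA_W)\;\le\;\mu(\cI(\bZ))\;=\;U'\,\mu(L_T). \label{eq:rank}
\end{equation}
Take logarithms and expectations. The terms $\E[\log U]=\E[\log U']=-\log e$ cancel, which leaves $\E[\log\mu(\cA_W)]\le h_L(f)$. Equality for $W=T$ is the definition of $h_L(f)$.

\subsection{Proof of Theorem \ref{thm:layered}}\label{app:layered}

Given $T$, the quantizer is an RSUQ for $L_T$. Averaging \eqref{eq:uniform} over $T$ gives \eqref{eq:layered}.

Now let $\|\bX\|\le\tau$, fix $\theta>0$, and take
\[
g(\by):=\frac{\max\{1,\|\by\|/\tau\}^{-n(1+1/\theta)}}{(1+\theta)\,\mu(\tau B^n)}.
\]
The substitution $u=(\|\by\|/\tau)^n$ gives $\int g\,\mathrm d\mu=(1+\int_1^\infty u^{-1-1/\theta}\,\mathrm du)/(1+\theta)=1$.\footnote{A density of this shape is used for a different estimate in the proof of \cite[Theorem 3]{lioptimal}.} Apply Theorem~\ref{thm:gibbs} with this $g$ in every layer, and average over $T$. Since $\|\bY\|/\tau\le1+\|\bZ\|/\tau$, we obtain\footnote{In each layer, Theorem~\ref{thm:gibbs} and the nonnegativity of entropy bound $\log\mu(L_T)$ above by the integrable variable $\E[-\log g(\bY)|T]+\log e$. Thus $h_L(f)$ exists in $[-\infty,\infty)$, and the averaging is valid.}
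\[
H(\bY|S)-\log\mu(\tau B^n)\le-h_L(f)+\log e+\log(1+\theta)+n\Big(1+\frac1\theta\Big)\E\Big[\log\Big(1+\frac{\|\bZ\|}{\tau}\Big)\Big].
\]
The right-hand side does not depend on the distribution of $\bX$. Its last term tends to $0$ as $\tau\to\infty$, by dominated convergence. Letting $\theta\to0$ afterwards completes the proof.

\subsection{Proof of Theorem \ref{thm:converse}}\label{app:converse}

Let $W:=(\bY,S)$. Given $S=s$, the input is uniform over $\cX$, and $\bY$ identifies which of countably many cells contains it. Given $W=(\by,s)$, the error is therefore uniform over
\[
\cA_{(\by,s)}:=\{\by-\bx:\ \bx\in\cX,\ Q(\bx,s)=\by\},
\]
a set of volume $\mu(\cX)\,\mathbb P(\bY=\by|S=s)$. Hence
\begin{equation}
H(\bY|S)=\log\mu(\cX)-\E[\log\mu(\cA_W)], \label{eq:cells}
\end{equation}
and Theorem~\ref{thm:rank} gives the first claim. For the second, take $\cX=\tau B^n$.

\subsection{Two Further Uses of the Rank Inequality}\label{app:further}

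The following known bounds are not needed for \eqref{eq:main}.

\emph{Lower bounds for a given error} \cite{zador}, \cite[Proposition 3]{lingli}. Identity \eqref{eq:cells} holds for any randomized quantizer. If its maximum error is at most $r$, then $\cA_W\subseteq rB^n$, and so $\Hn(Q)\ge-n\log r-\log\kappa_n$. For the mean squared error, order the points by norm alone. The first half of \eqref{eq:rank} becomes $U\mu(\cA_W)\le\kappa_n\|\bZ\|^n$, with $U$ uniform given $W$. Raising this to the power $2/n$ and taking expectations gives
\[
\frac{n}{n+2}\,\E[\mu(\cA_W)^{2/n}]\le\kappa_n^{2/n}\,\E[\|\bZ\|^2].
\]
By \eqref{eq:cells} and Jensen's inequality, we obtain Zador's bound
\[
H(\bY|S)-\log\mu(\cX)\ge-\frac n2\log\Big(\frac{n+2}{n}\,\E[\|\bZ\|^2]\Big)-\log\kappa_n.
\]

\emph{General channels} \cite{fsw}, \cite[Theorem 4]{fhal}. Let $X,Y$ take values in Polish spaces, with joint density $\rho(x,y)$ relative to $P_X\times P_Y$. Suppose that $Y=Q(X,S)$ is discrete given $S$, where $S$ is independent of $X$. Draw $T$ uniformly from $(0,\rho(X,Y)]$. Given $Y=y$, it has density $m_y(t):=P_X(\{x:\rho(x,y)\ge t\})$.

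Attach an independent label $\xi\sim\Unif([0,1])$ to $X$, and let $\nu$ be the distribution of $(X,\xi)$. Order the pairs $(x,\xi)$ by decreasing $\rho(x,Y)$, with ties broken by the label. Given $(Y,S)$, the pair $(X,\xi)$ has distribution $\nu$ conditioned on $Q(x,S)=Y$. Given $(Y,T)$, it has distribution $\nu$ conditioned on $\rho(x,Y)\ge T$. The order depends only on $Y$, so it is fixed under either conditioning, and both relative ranks are again uniform. With $\nu$ in place of $\mu$, inequality \eqref{eq:rank} reads
\[
U\,P_{Y|S}(\{Y\}|S)\le U'\,m_Y(T).
\]
Hence $H(Y|S)\ge\E[-\log m_Y(T)]$, which is the functional information lower bound.

\end{document}
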